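\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\dbar}{\overline\partial_J}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Properly embedded $J$-holomorphic discs\\ in Stein domains of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract. We show that an almost complex Stein domain of any complex dimension $n\ge2$ contains a properly embedded holomorphic disc, smooth up to the boundary, through every point and in every direction. We also construct proper holomorphic maps of bordered Riemann surfaces when the Levi form has only two positive eigenvalues.

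\section{Introduction}

Every almost complex manifold contains many small holomorphic discs. It is natural to ask whether pseudoconvexity allows one to enlarge them to global ones. Our main result is the following. All manifolds, structures and exhaustion functions are of class $C^\infty$, and $\D$ is the unit disc.

\begin{theorem}\label{main}
Let $(M,J)$ be an almost complex manifold of complex dimension $n\ge2$ with a strictly plurisubharmonic exhaustion function $\rho$. Let $p\in M$ and $0\ne v\in T_pM$.
\begin{itemize}
\item[(i)] Let $c>\rho(p)$ be arbitrary and $\Omega_c=\{\rho<c\}$. There is a smooth $J$-holomorphic embedding $f:\ov\D\to M$ with $f(\D)\subset\Omega_c$, $f(b\D)\subset b\Omega_c$, $f(0)=p$ and $df_0(\partial/\partial\Re\zeta)=\lambda v$ for some $\lambda>0$.
\item[(ii)] There is a proper $J$-holomorphic embedding $f:\D\to M$ satisfying the same conditions at the origin.
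\end{itemize}
\end{theorem}

Coupet, Sukhov and Tumanov \cite{CST} proved (i) for $n=2$ and non-critical $c$, with an immersion in place of an embedding. A simplifying assumption in their proof was removed in \cite{ST1}. In higher dimension Biolley \cite{Bio} used Floer homology to obtain discs when $\rho$ has no critical points of index $n$, without control of the direction. Theorem \ref{main} removes the restrictions on the dimension, on the critical points and on the level. It also gives embedded discs in dimension 2, where general position does not remove double points.

For integrable structures the subject goes back to Forstneri\v c and Globevnik \cite{FG}; see \cite{Gl} for Stein manifolds and \cite{Fo2} for bordered Riemann surfaces with smooth boundary values in $\C^n$. Embedded discs in pseudoconvex Runge domains of $\C^2$ are constructed in \cite{FGS}. We do not know of an earlier proof of the embedding statement even for a general Stein surface.

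Except for embeddings in dimension 2, our method needs much less convexity and applies to any bordered Riemann surface.

\begin{theorem}\label{bordered}
Let $(M,J)$ be an almost complex manifold of complex dimension $n\ge 2$ with an exhaustion function $\rho$ whose Levi form has at least two positive eigenvalues on $\{\rho>a\}$. Let $\Sigma$ be a compact connected Riemann surface with nonempty smooth boundary, and let $S\subset\Int\Sigma$ be finite. Let $f:\Sigma\to M$ be a smooth $J$-holomorphic map with $\rho\circ f>a$ on $b\Sigma$. Then $f$ can be approximated, uniformly on compact subsets of $\Int\Sigma$, by proper $J$-holomorphic maps $g:\Int\Sigma\to M$ having the same $1$-jets as $f$ on $S$. If $f$ is injective on $S$ and $df\neq0$ on $S$, then $g$ can be chosen to be an immersion, and an embedding if $n\ge3$.
\end{theorem}

For integrable $J$ this is due to Drinovec Drnov\v sek and Forstneri\v c \cite{DF}; the case of the disc is in \cite{Dr}. As they observe, one positive eigenvalue is not enough, by an example of Dor \cite{Dor}.

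Following \cite{FG,CST}, we attach small discs $H(\zeta,\cdot)$ to the boundary of a given curve and look for a new curve near $\zeta\mapsto H(\zeta,\zeta^N)$ with $N$ large. In \cite{CST,ST1} this is done by a method specific to dimension 2. Bertrand and Kuzman \cite{BK} treat all dimensions by Newton iteration and gluing, but they leave a part of the boundary of small measure uncontrolled, which does not suffice for proper maps. The difficulty is that the linearized equation has coefficients of size $N$. We observe that their squares are dominated by the Laplacian of a function bounded independently of $N$. H\"ormander's weighted $L^2$ method \cite{Ho} then gives control on the whole boundary (Sections 3 and 4).

To keep a disc embedded in dimension 2 we use another construction (Section 5). We cut the disc along a hypersurface foliated by holomorphic discs, prolong the arcs of the cut by thin strips, and move all these strips at once. In $\C^2$ the last step could be done by the shear $(z,w)\mapsto(z,w+4e^{Nz})$. We replace the shear by a family of solutions of a Beltrami equation. The use of rapidly growing shears comes from Globevnik and Stens\o nes \cite{GS}, and prolonging a curve along arcs from Forstneri\v c and Wold \cite{FW}. Critical levels are crossed by the device of \cite{Fo,DF}, also used in \cite{CST}, of passing temporarily to another exhaustion function.

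\section{Almost complex manifolds}

Fix a Hermitian metric on $M$ and a connection $\nabla$ preserving the metric and $J$. In coordinates in which $J$ is close to the standard structure $J_{st}$, a map $u$ of the complex variable $t$ is $J$-holomorphic if and only if
\begin{equation}\label{CR}
u_{\bar t}=A(u)\ov{u_t},
\end{equation}
where $A$ is a smooth complex matrix vanishing where $J=J_{st}$. We use the standard regularity theory \cite{Si}. Solutions of class $W^{1,4}$ are smooth. Holomorphic maps from $\D$ to a sufficiently small ball have uniformly bounded derivatives of each order on $\frac12\D$. In particular, locally uniform convergence of holomorphic maps implies smooth convergence.

We denote by $T$ the Cauchy--Green operator, so $\partial_{\bar t}T={\rm id}$, and by $\Pi=\partial_tT$ the Beurling transform. On a disc, $T$ maps $L^p$ to $C^{1-2/p}$ for $2<p<\infty$ and $C^{k,1/2}$ to $C^{k+1,1/2}$. The operator $\Pi$ is bounded on $L^p(\C)$, $1<p<\infty$. See \cite{AIM,Ve}.

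\begin{lemma}\label{C1}
Let $u_N,g_N$ map the disc $|t|<\eps/N$ to a fixed compact subset of $M$. Suppose that $g_N$ is $J$-holomorphic, $|d^lu_N|\le C_lN^l$ for all $l$, and $\dist(g_N,u_N)\le CN^{-4/3}$. Then in local coordinates $dg_N(0)-du_N(0)\to0$, at a rate depending only on these constants and the compact set.
\end{lemma}

\begin{proof}
Decrease $\eps$ and rescale to the unit disc. Both maps are then bounded in $C^5(\frac12\D)$. By interpolation between $C^0$ and $C^5$, the $C^1$ norm of their difference is $O(N^{-16/15})=o(1/N)$.
\end{proof}

The Levi form of a function $\tau$ on $v\in T_qM$ is $L\tau(v)=\Delta(\tau\circ h)(0)$, where $h$ is any $J$-holomorphic germ with $h(0)=q$ and $dh_0(1)=v$. It is a Hermitian form, and in any local coordinates
\begin{equation}\label{levi}
L\tau(v)=d^2\tau(v,v)+d^2\tau(Jv,Jv)+O(|d\tau||v|^2).
\end{equation}
If $L\tau$ has two positive eigenvalues at a critical point, then so does the real Hessian. Otherwise the Hessian would be nonpositive on a real hyperplane, and $L\tau$ on the complex hyperplane contained in it.

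We call $v$ \emph{complex tangent} if $d\tau(v)=d\tau(Jv)=0$. The next lemma provides the Levi discs of \cite{FG,CST}.

\begin{lemma}\label{levidiscs}
Let $\mathcal V$ be a compact set of unit complex tangent vectors at non-critical points of $\tau$, with $L\tau>0$ on $\mathcal V$. There are $r_0,\kappa>0$ and $J$-holomorphic discs $h_v:2r_0\D\to M$, depending smoothly on $v\in\mathcal V$, such that for $v\in\mathcal V\cap T_qM$
$$h_v(0)=q,\qquad (dh_v)_0(1)=v,\qquad \tau(h_v(w))\ge\tau(q)+\kappa|w|^2.$$
\end{lemma}

\begin{proof}
Use $\exp_q$ as a chart, so that $A(0)=0$. For $\beta$ in a bounded subset of $T_qM$ consider on a small disc the equation
$$h=vw+\beta w^2+T'\big(A(h)\ov{h_w}\big),$$
where $T'g$ is $Tg$ minus the terms in $1,w,w^2$ of its Taylor expansion at $0$. After dilating source and target, the right side is a contraction on a ball of $C^{3,1/2}$. Its fixed point is $J$-holomorphic and smooth in $(q,v,\beta)$. By \eqref{CR}, $h_{\bar w}(0)=0$ and $h_{\bar w\bar w}(0)$ does not depend on $\beta$. Hence $(\tau\circ h)_{ww}(0)$ equals $2\partial\tau_q(\beta)$ plus a smooth function of $(q,v)$. Let $\beta$ be the complex multiple of the gradient for which this sum vanishes. Then $\tau\circ h=\tau(q)+\frac14L\tau(v)|w|^2+O(|w|^3)$ uniformly on $\mathcal V$.
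\end{proof}

\section{Correcting approximately holomorphic maps}

Let $\mathcal R$ be an open Riemann surface. Fix a nowhere vanishing holomorphic form on it, written locally as $dt=dt_1+i\,dt_2$. It defines a flat metric and vector fields $\partial_1,\partial_2$. Put $\dbar u=\partial_1u+J\partial_2u$.

Let $\Sigma=\{\sigma\ge0\}$ be a compact domain in $\mathcal R$, where $\sigma$ is smooth near $\Sigma$ and $d\sigma\ne0$ on $b\Sigma=\{\sigma=0\}$. Let $S\subset\Int\Sigma$ be finite. For large $N$ put
$$\Sigma_j=\{\sigma\ge-j/N\}\quad(j=1,2),\qquad r=\sigma+3/N.$$
Thus $1/N\le r\le C$ on $\Sigma_2$. We consider smooth maps $u$ from $\Sigma_2$ to a fixed compact subset of $M$ such that
\begin{equation}\label{du}
|du|\le C_0(1+Ne^{-\alpha N\sigma})
\end{equation}
with fixed $C_0,\alpha>0$. In particular $|du|\le C/r$. Constants denoted by $C$ do not depend on $N$ or $u$. The following is our main analytic tool.

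\begin{theorem}\label{correct}
Let the maps $u_N$ satisfy \eqref{du} and be $J$-holomorphic in a fixed neighborhood of $S$. Suppose that $|\dbar u_N|\le\eps_Ne^{-\alpha N\sigma}$ on $\Sigma_2$, where the sequence $\eps_N$ is bounded. Then for large $N$ there is a $J$-holomorphic map $g_N:\Int\Sigma_1\to M$, with the same $1$-jets as $u_N$ on $S$, such that
$$\sup\dist(g_N,u_N)\le C\eps_N\Big(\frac{\log N}{N}\Big)^{1/2}.$$
\end{theorem}

\subsection{The linear estimate}

For a small section $\xi$ of $u^*TM$ let $\mathcal F(\xi)$ be $\dbar(\exp_u\xi)$, transported back to $u$ along the geodesics. Then $\mathcal F(\xi)=G_1(u,\xi)du+G_2(u,\xi)\nabla\xi$ with smooth coefficients $G_j$ determined by $M$. Hence
$$\mathcal F(\xi)=\dbar u+D\xi+\mathcal Q(\xi),\qquad D=D_0+B,\qquad D_0=\nabla_1+J\nabla_2,$$
where $B$ is a real linear endomorphism with $|B|\le C|du|$, $\mathcal Q(0)=0$, and
\begin{equation}\label{Q}
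\begin{split}
|\mathcal Q(\xi)-\mathcal Q(\xi')|\le{}&C(|\xi|+|\xi'|)\big(|\nabla(\xi-\xi')|+|du||\xi-\xi'|\big)\\
&+C|\xi-\xi'|(|\nabla\xi|+|\nabla\xi'|).
\end{split}
\end{equation}
Let $h$ be a holomorphic function on $\mathcal R$ with double zeros on $S$ and no other zeros. Complex numbers act on $u^*TM$ through $J$. Put
$$D_h=h^{-1}Dh=D_0+h^{-1}Bh.$$
The last coefficient is measurable and has the same norm as $B$. For sections over $\Sigma_1$ define
$$\|e\|_Y=\|re\|_{L^2}+\|r^{3/2}e\|_{L^4},\qquad
\|\xi\|_X=\|r\xi\|_{L^\infty}+\|\nabla\xi\|_Y+\|\xi/r\|_Y .$$
The corresponding Banach spaces $Y$ and $X$ are $L^4$ and $W^{1,4}$.

\begin{lemma}\label{linear}
The operator $D_h:X\to Y$ has a right inverse of norm at most $C(\log N)^{1/2}$.
\end{lemma}

\begin{proof}
The function $F(r)=(Nr)^{-1}-\log r/\log N$ is bounded on $\Sigma_2$ uniformly in $N$, and
$$F''=\frac2{Nr^3}+\frac1{r^2\log N},\qquad |F'|\le rF''.$$
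Hence $\Delta(F\circ r)\ge F''(|d\sigma|^2-r|\Delta\sigma|)\ge C^{-1}F''-C$. Here we used that $d\sigma\neq0$ where $r$ is small and that $F''$ is bounded elsewhere. By \eqref{du},
$$|du|^2\le C\big(1+N^2(Nr)^{-3}\big)\le C(1+F'').$$
Add to $F\circ r$ a large multiple of a fixed strictly subharmonic function and multiply the sum by a large constant. For any prescribed $C_1$ this gives a function $\varphi$, bounded uniformly in $N$, with
\begin{equation}\label{weight}
\tfrac12\Delta\varphi\ge C_1|du|^2+\frac1{r^2\log N}\quad\text{on }\Sigma_2.
\end{equation}

Take formal adjoints for the real inner product of $L^2(\Sigma_2,e^{-\varphi})$. We have
$$D_0^*=-(\nabla_1-\partial_1\varphi)+J(\nabla_2-\partial_2\varphi),\qquad
[D_0,D_0^*]=\Delta\varphi+2J[\nabla_1,\nabla_2].$$
The curvature term is $O(|du|^2)$. So for smooth $\eta$ with compact support in $\Int\Sigma_2$, and $C_1$ large enough,
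$$\|D_h^*\eta\|^2\ge\tfrac12\|D_0^*\eta\|^2-C\big\||du|\eta\big\|^2
\ge\int\big(\tfrac12\Delta\varphi-C|du|^2\big)|\eta|^2e^{-\varphi}
\ge\frac{\|\eta/r\|^2}{\log N}.$$
Extend $e\in Y$ by zero. By the Riesz representation theorem, the equation $D_h\xi=e$ has a unique weak solution in the closure of the set of these $D_h^*\eta$. It is linear in $e$. Since $\varphi$ is bounded,
\begin{equation}\label{L2}
\|\xi\|_{L^2(\Sigma_2)}\le C(\log N)^{1/2}\|re\|_{L^2}.
\end{equation}

Cover $\Sigma_1$ by discs $\Delta_i$ with centers $t_i\in\Sigma_1$ and radii $\eps r_i$, where $r_i=r(t_i)$, so that the doubled discs have bounded overlap. For a small fixed $\eps$, the disc $2\Delta_i$ lies in $\Sigma_2$, the function $r$ is comparable to $r_i$ on it, and $u(2\Delta_i)$ lies in one of finitely many balls carrying unitary frames. After rescaling $2\Delta_i$ to unit size, $D_h$ becomes $2\partial_{\bar t}$ plus a uniformly bounded term of order zero. The interior $W^{1,2}$ and $W^{1,4}$ estimates and the Sobolev inequality give
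\begin{align*}
r_i\|\nabla\xi\|_{L^2(\Delta_i)}&\le C\big(\|\xi\|_{L^2(2\Delta_i)}+r_i\|e\|_{L^2(2\Delta_i)}\big),\\
r_i\sup_{\Delta_i}|\xi|+r_i^{3/2}\|\nabla\xi\|_{L^4(\Delta_i)}&\le C\big(\|\xi\|_{L^2(2\Delta_i)}+r_i^{3/2}\|e\|_{L^4(2\Delta_i)}\big).
\end{align*}
Also $\|r^{1/2}\xi\|_{L^4(\Delta_i)}\le Cr_i\sup_{\Delta_i}|\xi|$. Summing squares in the first inequality and fourth powers in the second, we get $\|\xi\|_X\le C(\|\xi\|_{L^2(\Sigma_2)}+\|e\|_Y)$. Now apply \eqref{L2}.
\end{proof}

\subsection{The nonlinear equation}

\begin{lemma}\label{nonlinear}
If $N\log N\,\|e/h\|_Y$ is smaller than a positive constant independent of $N$, then there is $\xi\in X$ with
$$\mathcal F(h\xi)=\dbar u-e,\qquad \sup|\xi|\le CN(\log N)^{1/2}\|e/h\|_Y.$$
\end{lemma}

\begin{proof}
The equation reads $D_h\xi=-e/h-\mathcal Q_h(\xi)$, where $\mathcal Q_h(\xi)=h^{-1}\mathcal Q(h\xi)$. When \eqref{Q} is applied to $h\xi$ and $h\xi'$, each term on the right has a factor $|h|$. Since $\sup|\xi|\le N\|\xi\|_X$ and $|du|+|dh|\le C/r$, we obtain
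$$\|\mathcal Q_h(\xi)-\mathcal Q_h(\xi')\|_Y\le CN(\|\xi\|_X+\|\xi'\|_X)\|\xi-\xi'\|_X$$
as long as $N\|\xi\|_X$ and $N\|\xi'\|_X$ are small. Let $I$ be the right inverse from Lemma \ref{linear}. On the ball of radius $2\|I\|\|e/h\|_Y$, the map $\xi\mapsto-I(e/h+\mathcal Q_h(\xi))$ has Lipschitz constant at most $CN\log N\|e/h\|_Y\le\frac12$. It therefore preserves this ball and has a fixed point there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{correct}]
Take $e=\dbar u_N$. It vanishes near $S$, so $|e/h|\le C\eps_Ne^{-\alpha N\sigma}$. Integration gives $\|e/h\|_Y\le C\eps_N(N^{-3/2}+N^{-7/4})$. Thus Lemma \ref{nonlinear} applies for large $N$, and $g_N=\exp_{u_N}(h\xi)$ is $J$-holomorphic and satisfies the stated estimate. The $1$-jets on $S$ agree because $\dist(g_N,u_N)=O(|h|)$.
\end{proof}

\subsection{Approximation and general position}

Any single smooth map near $\Sigma$ satisfies \eqref{du} for a suitable $C_0$. We now use the two lemmas with $N$ fixed.

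\begin{lemma}\label{arcs}
Let $F\subset\mathcal R$ be compact, $S\subset\Int F$, and let $u$ be a smooth map near $F$ such that $\dbar u$ vanishes to infinite order on $F$. Then on a neighborhood of $F$ there are smooth maps $u_k\to u$ in $C^1$ such that $u_k$ is $J$-holomorphic on the $1/k$-neighborhood of $F$, has the same $1$-jets as $u$ on $S$, and $\dist(u_k,u)=O(k^{-2})$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a small compact neighborhood of $F$. Let $e$ equal $\dbar u$ on the $3/k$-neighborhood of $F$ and $0$ elsewhere. Then $e/h=O(k^{-2})$. Lemma \ref{nonlinear} gives $\xi_k=O(k^{-2})$ such that $\exp_u(h\xi_k)$ is $J$-holomorphic on that neighborhood. By Lemma \ref{C1}, $h\xi_k\to0$ in $C^1$ on the $2/k$-neighborhood. Put $u_k=\exp_u(\chi_kh\xi_k)$, where $\chi_k$ is supported there, equals $1$ on the $1/k$-neighborhood, and $d\chi_k=O(k)$.
\end{proof}

Transversality theorems for discs are proved in \cite{ST2}. We need the following version.

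\begin{proposition}\label{generic}
Let $f$ be $J$-holomorphic near $\Sigma$. Then $f$ is a $C^1(\Sigma)$ limit of maps $g$, which are $J$-holomorphic near $\Sigma$, have the same $1$-jets on $S$, and have any chosen one of the following properties.
\begin{itemize}
\item[(i)] $g(b\Sigma)$ misses a given compact submanifold $E$, possibly with boundary, of codimension at least $2$.
\item[(ii)] $g$ is an immersion if $n\ge2$ and an embedding if $n\ge3$. Here we assume that $f|_S$ is injective and $df\ne0$ on $S$.
\item[(iii)] $d(\rho\circ g)\ne0$ on $\Sigma\cap g^{-1}(b\Omega_c)$. Here $n\ge2$, $\rho$ is a strictly plurisubharmonic exhaustion function and $c\notin\rho(f(S))$.
\end{itemize}
\end{proposition}

\begin{proof}
Enlarge $\Sigma$ slightly to $\Sigma'$. The operator $D:C^{2,1/2}(\Sigma')\to C^{1,1/2}(\Sigma')$ along $f$ has a bounded right inverse: extend the data, apply Lemma \ref{linear} with $h=1$, and use interior regularity. So the $J$-holomorphic maps near $f$ form a Banach manifold with tangent space $\ker D$.

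At finitely many points $t_i\in\Sigma$ one can prescribe $\xi(t_i)$ and $\nabla_1\xi(t_i)$ for $\xi\in\ker D$. Indeed, solving for the derivatives in the second direction gives a smooth $\xi_0$ with these data and $D\xi_0=O(|t-t_i|^2)$. Let $h$ have double zeros at the $t_i$. Lemma \ref{linear} gives a bounded $\xi_1$ with $D(h\xi_1)=D\xi_0$, and we take $\xi=\xi_0-h\xi_1$.

Consequently the maps with the same $1$-jets as $f$ on $S$ form a submanifold. On it, evaluation of $\partial_1g\in TM$ at finitely many points outside $S$ is a submersion at $f$. On compact sets we can therefore apply parametric transversality to finite dimensional families. This gives (i). It gives immersions because the zero section of $TM$ has codimension $2n>2$. An immersion has, stably, no double points near the diagonal of $\Sigma\times\Sigma$. There are none near the pairs of distinct points of $S$, and in every other pair at least one image can be moved freely. This gives embeddings when $2n>4$.

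For (iii), let $q\in b\Omega_c$ be a critical point of $\rho$. By the splitting lemma and the remark after \eqref{levi}, there are coordinates $(x,y)\in\R^{2n-2}\times\R^2$ near $q$ with $\rho=\rho_0(x)+|y|^2$. A critical point in $b\Omega_c$ has $y=0$, and its coordinate $x$ lies in the boundary of the open set $\{\rho_0<c\}$. This boundary is closed and nowhere dense. Make $g$ transverse to $\{y=0\}$ near $q$. Each of the finitely many intersection points depends submersively on $g$, so all of them can be moved off that set. After finitely many such steps, $g(\Sigma)$ misses the compact set of critical points in $b\Omega_c$. Finally, the complex tangent vectors to the smooth part of $b\Omega_c$ form a submanifold of codimension $3$ in $TM$, which $\partial_1g$ generically avoids.
\end{proof}

\section{Curves approximately attached to tori}

Suppose now that $b\Sigma$ is real analytic. Every compact bordered Riemann surface can be realized in this way in an open subset of its double.

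\begin{theorem}\label{RH}
Let $f$ be $J$-holomorphic near $\Sigma$. Let $H:b\Sigma\times2\D\to M$ be smooth and $J$-holomorphic in the second variable, with $H(t,0)=f(t)$. Given a compact set $K\subset\Int\Sigma$ and $\eps>0$, there is a map $g$, $J$-holomorphic near $\Sigma$ and with the same $1$-jets as $f$ on $S$, such that
\begin{itemize}
\item[(i)] $\dist(g,f)<\eps$ on $K$;
\item[(ii)] $\dist(g(t),H(t,b\D))<\eps$ for every $t\in b\Sigma$;
\item[(iii)] for every $t\in\Sigma$, the point $g(t)$ is within $\eps$ of $f(t)$ or of $H(b\Sigma\times\ov\D)$.
\end{itemize}
\end{theorem}

\begin{proof}
Each boundary curve has an annular neighborhood with a holomorphic coordinate $\zeta$ in which $\Sigma=\{|\zeta|\le1\}$. Take $\sigma=-10\log|\zeta|$ there, so that $|\zeta^N|<3/2$ on $\Sigma_2$. Extend $H(t,w)$ smoothly to $t$ in thin annuli and $|w|\le3/2$, keeping $H(t,0)=f(t)$. Let $0\le\chi\le1$ be a cut-off function supported in these annuli and equal to $1$ near $b\Sigma$. Put
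$$u_N(t)=H(t,\chi(t)\zeta^N)$$
on the annuli and $u_N=f$ elsewhere. Then \eqref{du} holds.

The first variable of $H$ contributes $O(|\zeta|^N)$ to $\dbar u_N$, since $H(\cdot,0)$ is holomorphic. Where $\chi=1$, the second contributes $O(N|\sigma||\zeta|^N)$, since $H(t,\cdot)$ is holomorphic for $\sigma(t)=0$. Elsewhere its contribution is exponentially small in $N$. Hence $|\dbar u_N|\le Ce^{-\alpha N\sigma}$ for some $\alpha>0$. For large $N$ the maps $u_N$ satisfy (i)--(iii) with $\eps/2$, and Theorem \ref{correct} completes the proof.
\end{proof}

\section{Embedded discs in dimension 2}

In this section $n=2$ and $S=\{0\}$. An \emph{embedded disc} is a $J$-holomorphic embedding of a neighborhood of $\ov G$, where $G\Subset2\D$ is a smoothly bounded simply connected domain containing $0$. The domain will change during the construction.

\subsection{A Beltrami equation}

Let $a$ be a smooth function on $\C$, supported in $|w|\le9$, with $\|a\|_{C^1}\le\eps_0$. Here $\eps_0$ is a sufficiently small absolute constant. Consider the real linear equation
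\begin{equation}\label{belt}
Z_{\bar w}=a(w)\ov{Z_w}.
\end{equation}
For $|\omega|\le2$ define $\mu$ and $\ell$ by
$$\mu=a(\omega)(1+\bar\mu),\qquad \ell(s)=s+\mu(s+\bar s).$$
Thus $\ell$ is the unique real linear map with $\ell(i)=i$ and $\ell_{\bar s}=a(\omega)\ov{\ell_s}$. We allow $a$ and $\omega$ to depend smoothly on a parameter $\theta$ in a compact interval. We write $P=O_*(|\lambda|^\beta)$ if $P$ and all its iterated derivatives by $\partial_\theta$, $\lambda\partial_\lambda$ and $\bar\lambda\partial_{\bar\lambda}$ are $O(|\lambda|^\beta)$.

\begin{lemma}\label{model}
There are solutions $Z_\omega:\C\setminus\{\omega\}\to\C/2\pi i\Z$ of \eqref{belt}, depending smoothly on $\theta$, with the following properties.
\begin{itemize}
\item[(i)] For $0<|\lambda|\le6$ we have $Z_\omega(\omega+\lambda)=\ell(\log\lambda)+\nu+P(\lambda)$, where $\nu\in\C$ and $P=O_*(|\lambda|^{1/2})$. Moreover, $|\mu|+|\nu|+|\lambda||d_\lambda P|\le C\eps_0$ with an absolute constant $C$.
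\item[(ii)] If $\omega\ne\omega'$, then $Z_\omega(w)\neq Z_{\omega'}(w)$ for all $w\in\C\setminus\{\omega,\omega'\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\lambda=w-\omega$. Let $\chi(\lambda)$ be a fixed cut-off function equal to $1$ for $|\lambda|\le7$, and let $Z^0=\log\lambda+2\mu\chi\log|\lambda|$. The function $e=a\ov{Z^0_\lambda}-Z^0_{\bar\lambda}$ is supported in a fixed disc, and for $|\lambda|\le7$
$$e=(a(\omega+\lambda)-a(\omega))(1+\bar\mu)/\bar\lambda.$$
So $|e|\le C\eps_0$, and $e$ is smooth in $\theta$ with values in $L^\infty$. Solve $g-a\ov{\Pi g}=e$ in $L^4(\C)$ by the Neumann series. Then $g$ has compact support and $Z_\omega=Z^0+Tg$ solves \eqref{belt}. Put $\nu=Tg(0)$ and $P=Tg-\nu$. Since $Tg$ is smooth in $\theta$ with values in $C^{1/2}$, the function $P$ and its $\theta$-derivatives are $O(|\lambda|^{1/2})$. The remaining bounds in (i) follow from the Schauder estimates for $P_{\bar\lambda}-a\ov{P_\lambda}=e$ on rescaled annuli about $0$, because $e=O_*(1)$.

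We have $Z_\omega(w)-\log w\to0$ at infinity. Hence $F=\exp(Z_\omega-Z_{\omega'})$ extends to a continuous self-map of the Riemann sphere with $F(\omega)=0$, $F(\omega')=\infty$ and $F(\infty)=1$. Since \eqref{belt} is real linear, $|F_{\bar w}|\le\eps_0|F_w|$ off these points. By the measurable Riemann mapping theorem \cite{AIM} and removal of isolated singularities, $F$ is a quasiconformal homeomorphism followed by a rational function. Its only zero is $\omega$, and the winding number there is $1$. So the rational function has degree one and $F$ is injective. In particular $F\ne1$ on $\C$.
\end{proof}

\subsection{Caps}

Let $\tau$ be a strictly plurisubharmonic exhaustion function, and let $\tau(q)=0$, $d\tau_q\ne0$. Take a smooth family of Levi discs with centers on a small surface through $q$, tangent at $q$ to a complex line transverse to the complex tangent line. This gives coordinates $(z,w)$, $z=x+iy$, centered at $q$, in which all maps $w\mapsto(z,w)$ are $J$-holomorphic. We can arrange that $J(0)=J_{st}$ and $d\tau(0)=dx$. The second column of $A$ vanishes, so, as in \cite{CST}, the system \eqref{CR} becomes
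\begin{equation}\label{system}
z_{\bar t}=a(z,w)\ov{z_t},\qquad w_{\bar t}=b(z,w)\ov{z_t}.
\end{equation}
Since $\tau(0,w)\ge\kappa|w|^2$, we have $\tau\ge x-C|z|^2+\frac\kappa2|w|^2$ near $0$. Replacing $z$ by $z-(C+1)|z|^2$ preserves the form \eqref{system} and gives $\tau\ge x+\kappa'(|z|^2+|w|^2)$.

After a dilation, an arbitrarily small neighborhood $U$ of $q$ becomes $(10\D)^2$, and $a$ becomes as small in $C^1$ as we wish. We may then assume that each $a(z,\cdot)$, multiplied by a fixed cut-off function equal to $1$ for $|w|\le8$, satisfies the assumptions of Lemma \ref{model}. For all sufficiently small $\eta,\delta>0$ we have
\begin{equation}\label{cap}
U\cap\{x\ge-2\eta,\ \tau\le3\delta\}\subset\{|z|\le1/2,\ |w|\le1/2\}.
\end{equation}
We call $V=U\cap\{x>-\eta\}$ a \emph{cap} at $q$.

\begin{proposition}\label{shear}
Assume \eqref{cap}, and let $\psi\ge\tau-\delta$ be a smooth plurisubharmonic function on $M$. Let $f:\ov G\to M$ be an embedded disc with $f(bG)\subset\{\psi>0\}\cup V$. Let $K\subset G$ be a connected compact neighborhood of $0$ with $f(K)\subset\{\tau<0\}\setminus U$. Then for every $\eps>0$ there is an embedded disc $g:\ov{G'}\to M$, with $K\subset G'$ and with the same $1$-jet at $0$, such that
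\begin{itemize}
\item[(i)] $\dist(g,f)<\eps$ on $K$;
\item[(ii)] $\psi\circ g>0$ on $bG'$;
\item[(iii)] for $t\in\ov{G'}$, either $g(t)\in U$, or $t\in\ov G$ and $\dist(g(t),f(t))<\eps$.
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition \ref{shear}}

We shall twice use the following \emph{trimming}. Let $g$ be holomorphic near $\ov G$, let $\tau\circ g<0$ on $K$, and let $g(bG)$ lie in an open set $O\supset\{\tau>\delta\}$. The component of $G\cap\{\tau\circ g<3\delta/2\}$ containing $K$ is simply connected by the maximum principle, and $g$ maps its boundary into $O$. Exhaust it by smoothly bounded discs. We obtain a new domain $G\supset K$ with $g(bG)\subset O$ and $\tau\circ g<2\delta$ on $\ov G$.

\medskip\noindent{\bf Step 1: cutting.}
Trim $f$. Let $x_0\in(-2\eta,-\eta)$ be a regular value of $x\circ f$ and of its restriction to $bG$. Translate $z$ so that $x_0=0$, and call $U\cap\{x=0\}$ the \emph{wall}. By \eqref{cap},
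\begin{equation}\label{outside}
\tau>3\delta\ \text{ and }\ \psi>0\quad\text{if $|x|$ is small and }\max(|y|,|w|)\ge1.
\end{equation}
Also by \eqref{cap}, the preimage of $U\cap\{x\ge0\}$ in $\ov G$ is compact. By \eqref{system}, $d(z\circ f)$ is either zero or an orientation preserving isomorphism. So $y\circ f$ has nonzero derivative along the preimage of the wall. This preimage therefore consists of finitely many disjoint arcs, which end transversally on $bG$.

These arcs divide $G$ into discs with corners. Let $G_1$ be the one containing $K$. Then $f(G_1)$ misses $U\cap\{x\ge0\}$, which contains $V$. Hence $\psi\circ f>0$ on $bG_1\cap bG$. Let $\Gamma_1,\dots,\Gamma_k$ be the arcs lying in $bG_1$. If there are none, we are done. Otherwise their images are disjoint graphs
$$f(\Gamma_j)=\{(iy,w_j(y)):y\in I_j\},\qquad I_j\subset(-1,1),\quad |w_j|<1.$$

\medskip\noindent{\bf Step 2: prolonging the arcs.}
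We extend the $w_j$ smoothly to $[-4,4]$ so that $|w_j|<2$, the graphs stay disjoint, and $\psi>0$ on the added parts. First continue each graph a little using $f$. At the new endpoint $(iy_0,w_0)$ we have $\psi>0$. The function $\psi(iy_0,\cdot)$ is subharmonic. By the maximum principle, $w_0$ can be joined to the circle $|w|=3/2$ by a path in $|w|\le3/2$ on which this function is positive. Run through the path while $y$ changes very little, then stay in $1<|w|<2$, where \eqref{outside} applies. The graphs are curves in a $3$-manifold, so a small perturbation of the added parts makes them disjoint.

Prolong the $\Gamma_j$ by short disjoint arcs in $2\D\setminus\ov G$, initially along the preimage of the wall. Extend $f$ to map the prolonged arcs $\Gamma_j'$ diffeomorphically onto the extended graphs. The Cauchy--Riemann equation determines formally all normal derivatives along $\Gamma_j'$. By Borel's lemma we get a smooth map $f_0$ near $F=\ov G_1\cup\bigcup\Gamma_j'$, equal to $f$ near $\ov G_1$, with $\dbar f_0$ vanishing to infinite order on $F$. It is injective and immersive on $F$, so it embeds a neighborhood of $F$. Likewise $z\circ f_0$ is a diffeomorphism near each $\Gamma_j'$.

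Let $f_1$ be the approximation of $f_0$ from Lemma \ref{arcs} with a large index $l$. It has the last two properties as well. The curves $\{x\circ f_1=0\}$ near $\Gamma_j'$ are displaced by $O(l^{-2})$, so they lie in the region where $f_1$ is holomorphic. We call a thin neighborhood of the part $|y|<7/2$ of such a curve a \emph{sheet}, and use $x\circ f_1$, $y\circ f_1$ as coordinates $x,y$ on it. We again write $(iy,w_j(y))$ for the images of these curves. They are disjoint, and $|w_j|<2$.

Move the sides $\Gamma_j$ of $G_1$ to the curves $x=0$. Add very thin strips along these curves on the side $x<0$, over $|y|<3$, and round off the corners. We obtain a smoothly bounded simply connected domain $G_2$, with $K\subset G_2\Subset2\D$, such that for small $\gamma>0$:
\begin{itemize}
\item[(a)] $f_1$ is a holomorphic embedding near $\ov G_2$. The preimage $\Gamma$ of the wall in $\ov G_2$ consists of one arc of $bG_2$ in each sheet.
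\item[(b)] In each sheet, $\ov G_2$ lies in $\{x\le0,\ |y|\le3\}$, and $G_2$ contains $\{-\gamma\le x<0,\ |y|\le2\}$.
\item[(c)] $\psi\circ f_1>0$ on the closure of $bG_2\setminus\Gamma$.
\end{itemize}

\medskip\noindent{\bf Step 3: an approximate shear.}
Fix the $j$-th sheet. By Borel's lemma there is a smooth function $\zeta$ equal to $iy$ on $x=0$ such that $\zeta_{\bar t}$ vanishes there to infinite order. It is a coordinate near $x=0$, and $\Re\zeta/x$ lies between positive constants. Put $\theta=\Im\zeta$ and write $f_1=(z^0(\zeta),w^0(\zeta))$.

Apply Lemma \ref{model} to the cut-off of $a(i\theta,\cdot)$ and to $\omega=w_j(\theta)$. This gives $Z_j,\mu,\ell,\nu,P$, all depending on $\theta$. By \eqref{system} and the uniqueness of $\ell$, we have $dz^0=\ell$ at $\zeta=i\theta$. Therefore
\begin{equation}\label{z0}
z^0=\ell(\zeta)+O(|\Re\zeta|^2),\qquad z^0_\zeta=1+\mu+O(|\Re\zeta|).
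\end{equation}
Write $a[\lambda]=a(i\theta,w_j(\theta)+\lambda)$, and define $b[\lambda]$ in the same way. Equation \eqref{belt} says that
\begin{equation}\label{P}
\bar\lambda P_{\bar\lambda}=a[\lambda]\,\ov{(1+\mu+\lambda P_\lambda)}-a[0](1+\bar\mu).
\end{equation}
Put $m(\theta)=\exp\ell^{-1}(\log4-\nu)$. Since $\eps_0$ is small, $7/2<|m|<9/2$. We also need a solution of
\begin{equation}\label{Qeq}
\bar\lambda Q_{\bar\lambda}=b[\lambda]\,\ov{(1+\mu+\lambda P_\lambda)}-b[0](1+\bar\mu)-\frac{im'}{2m}\lambda .
\end{equation}
The right side divided by $\bar\lambda$ is $O_*(|\lambda|^{-1/2})$, so it belongs to $L^3(6\D)$. Apply $T$ to it and subtract the value at $0$. By interior estimates on annuli, the resulting solution satisfies $Q=O_*(|\lambda|^{1/3})$ for $|\lambda|\le5$.

Let $0\le\chi(x)\le1$ equal $1$ for $x\ge-\gamma/2$ and $0$ for $x\le-\gamma$. On the sheet put
\begin{equation}\label{ansatz}
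\lambda=m(\theta)e^{N\zeta},\qquad
u_N=(z^0,w^0)+\chi\cdot\Big(\frac{P(\theta,\lambda)}N,\ \lambda+\frac{Q(\theta,\lambda)}N\Big).
\end{equation}
Do this on all sheets with the same $N$, and put $u_N=f_1$ elsewhere.

We apply Theorem \ref{correct} with $\Sigma=\ov G_2$. Multiplying its defining function $\sigma$ by a large constant, we ensure $|\lambda|\le5$ on $\Sigma_2$. By (b) we have $\sigma\le C|\Re\zeta|$ in the sheets, so $|\lambda|\le Ce^{-\alpha N\sigma}$ for some $\alpha>0$. Thus \eqref{du} holds. Also $|d^lu_N|\le C_lN^l$ for all $l$. We claim that, after decreasing $\alpha$,
\begin{equation}\label{error}
|\dbar u_N|\le CN^{-1}e^{-\alpha N\sigma}.
\end{equation}

Where $\chi\neq1$, the error is exponentially small in $N$. Where $\chi=1$, write $u_N=(z,w)$, and let $\equiv$ denote equality up to $O(N^{-1}|\lambda|^{1/4})$. Note that $|\Re\zeta||\lambda|^{1/3}\equiv0$ and $N|\Re\zeta|^2|\lambda|^{1/3}\equiv0$. Differentiating \eqref{ansatz}, we find
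$$z_\zeta-z^0_\zeta\equiv\lambda P_\lambda,\qquad
z_{\bar\zeta}-z^0_{\bar\zeta}\equiv\bar\lambda P_{\bar\lambda},\qquad
w_{\bar\zeta}-w^0_{\bar\zeta}\equiv\frac{im'}{2m}\lambda+\bar\lambda Q_{\bar\lambda}.$$
Using \eqref{z0}, we also get
\begin{align*}
a(z,w)\ov{z_\zeta}-a(z^0,w^0)\ov{z^0_\zeta}
&\equiv a(z^0,w^0+\lambda)\ov{\lambda P_\lambda}+\big(a(z^0,w^0+\lambda)-a(z^0,w^0)\big)\ov{z^0_\zeta}\\
&\equiv a[\lambda]\,\ov{(1+\mu+\lambda P_\lambda)}-a[0](1+\bar\mu),
\end{align*}
and the same with $b$ in place of $a$. By \eqref{P} and \eqref{Qeq}, the errors of $u_N$ and $f_1$ in the system \eqref{system}, written with $\zeta$ in place of $t$, agree in the sense of $\equiv$. Passing to the variable $t$ multiplies each error by $\ov{\zeta_t}$ and adds $\zeta_{\bar t}$ times an expression linear in the first derivatives. The added terms for $u_N$ and $f_1$ differ by $O(N|\Re\zeta|^2|\lambda|^{1/3})\equiv0$. Since $f_1$ is holomorphic, \eqref{error} follows.

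Theorem \ref{correct} with $\eps_N=C/N$ and Lemma \ref{C1} now give $J$-holomorphic maps $g_N$ near $\ov G_2$, with the same $1$-jet as $f$ at $0$, such that
\begin{equation}\label{close}
\dist(g_N,u_N)=o(1/N),\qquad dg_N-du_N=o(1)\quad\text{uniformly on }\ov G_2.
\end{equation}
For large $N$ we have $\psi\circ g_N>0$ on $bG_2$. Indeed, on $\Gamma$ we have $|w\circ g_N|\ge|m|-2-o(1)>1$. The other boundary points in the support of $\chi$ have $|y|>2$ by (b). In both cases \eqref{outside} applies. On the rest of the boundary $u_N=f_1$, and we use (c).

\medskip\noindent{\bf Step 4: absence of double points.}
We show that for large $N$ the map $g_N$ is injective and immersive on $\ov G_2\cap\{\tau\circ g_N\le2\delta\}$. Otherwise, along a subsequence, this set contains distinct points $t_N,t_N'$ with the same image, or a critical point $t_N=t_N'$. We may assume that they converge to $t,t'$ and that their images converge.

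Off $\Gamma$, the maps $g_N$ converge locally in $C^1$ to the embedding $f_1$. So $t$ and $t'$ cannot both lie off $\Gamma$. On the sheets $z\circ g_N\to z^0$ uniformly. By (a), the limit of the images lies on the wall exactly when $t\in\Gamma$, and likewise for $t'$. Hence $t,t'\in\Gamma$. By \eqref{outside} the limit is a point $(iy_*,w_*)$ with $|y_*|,|w_*|\le1$.

Suppose that $t$ and $t'$ lie in the same sheet. Consider a thin rectangle $-\gamma'\le\Re\zeta\le0$, $|\theta|\le3/2$. By Lemma \ref{model}(i) and \eqref{close}, the differential of $z\circ g_N$ with respect to $\zeta$ is within $1/2$ of the identity there. So $z\circ g_N$ is injective and immersive on this convex set, a contradiction.

Suppose that they lie in different sheets, numbered $j$ and $j'$. Let $z_N$ be the first coordinate of the common image. By \eqref{ansatz}, the values of $\lambda$ at $t_N$ and $t_N'$ tend to $w_*-w_j(y_*)$ and $w_*-w_{j'}(y_*)$. On either sheet $N\Re z_N=N\Re z^0+O(1)$, and $\Re z^0$ is comparable to $\Re\zeta$. So each of the two limits vanishes exactly when $N\Re z_N\to-\infty$. The limits are different, hence neither vanishes, and $N\Re\zeta$ is bounded at both points. Now \eqref{z0}, \eqref{close} and the definition of $m$ give, modulo $2\pi i\Z$,
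$$Nz_N+\log4=\ell(N\zeta)+\log4+P+o(1)=\ell(\log\lambda)+\nu+P+o(1)=Z_j(w_*)+o(1),$$
where $Z_j$ is taken at $\theta=y_*$. The same holds for $j'$. Thus $Z_j(w_*)=Z_{j'}(w_*)$, contrary to Lemma \ref{model}(ii).

Finally, trim $g_N$ with $O=\{\psi>0\}$. The result is an embedded disc satisfying (ii). Properties (i) and (iii) hold for large $l$ and $N$, because the sheets are mapped into $U$ and $u_N=f_1$ outside them. \qed

\section{Pushing curves through non-critical levels}

We treat two situations together. Fix an open set $W\subset M$.
\begin{itemize}
\item[(A)] The surface $\Sigma$ is fixed as in Section 4, and $K\subset\Int\Sigma$ is compact. A map $f$ is \emph{admissible} if it is $J$-holomorphic near $\Sigma$ and $f(\Sigma\setminus\Int K)\subset W$.
\item[(B)] Here $n=2$, $S=\{0\}$, $K$ is a connected compact neighborhood of $0$, and a second open set $W_0\subset M$ is fixed. A map $f$ is \emph{admissible} if it is an embedded disc on some $\Sigma=\ov G$ with $K\subset G$, $f(\Sigma\setminus\Int K)\subset W$ and $f(K)\subset W_0$.
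\end{itemize}
We say that an admissible $f$ can be \emph{pushed into} an open set $O$ if it is a uniform limit on $K$ of admissible maps which have the same $1$-jets on $S$ and send the boundary into $O$. Two such operations can be performed in succession.

Call $c$ a \emph{good value} of an exhaustion function $\tau$ if it is non-critical, $\{\tau\ge c\}\subset W$, and the following holds. In case (A), $L\tau$ has at least two positive eigenvalues on $\{\tau=c\}$. In case (B), $\tau$ is strictly plurisubharmonic and $\sup_{W_0}\tau<c$.

\begin{proposition}\label{noncritical}
If all values in $[c_1,c_2]$ are good, then every admissible map with boundary in $\{\tau>c_1\}$ can be pushed into $\{\tau>c_2\}$.
\end{proposition}

\begin{proof}
By compactness it suffices to find, for each good value $c$, a number $\delta>0$ such that every admissible $f$ with boundary in $\{\tau>c-\delta\}$ can be pushed into $\{\tau>c+\delta\}$. We may take $c=0$.

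\emph{Case (A).} Choose $\eta,\kappa_0>0$ so that $\{\tau\ge-\eta\}\subset W$, and so that every point of $\{|\tau|\le\eta\}$ is non-critical and has a unit complex tangent vector $v$ with $L\tau(v)>\kappa_0$. This is possible because the complex tangent space is a complex hyperplane. At each point the set of these vectors is connected, since it retracts by deformation onto the unit sphere of a nonzero complex subspace. Let $r_0,\kappa,h_v$ be given by Lemma \ref{levidiscs} for the closure of the set of all such vectors. Take $0<\delta<\min(\eta,\kappa r_0^2)/2$.

An open subset of a fiber bundle over a $1$-manifold, with nonempty connected fibers, has a smooth section: one joins local sections by paths in the fibers. So we can choose such a vector $v(t)$ at $f(t)$, smoothly on $b\Sigma\cap\{\tau\circ f<\eta\}$. Let $0\le\beta\le1$ be smooth with compact support in this set and equal to $1$ where $\tau\circ f\le\eta/2$. Put
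$$H(t,w)=h_{v(t)}(\beta(t)r_0w),$$
and $H(t,w)=f(t)$ where $\beta(t)=0$. Then $\tau\circ H>-\delta$ everywhere and $\tau\circ H>\delta$ for $|w|=1$. Theorem \ref{RH} gives the required maps.

\emph{Case (B).} We use Grauert's method of bumps. Cover $\{\tau=0\}$ by caps $V_1,\dots,V_k$ whose charts $U_i$ lie in $W\setminus W_0$. Choose $\chi_i\ge0$ with compact support in $V_i$ and $\sum\chi_i\ge1$ near $\{\tau=0\}$. Put
$$\psi_i=\tau-\delta+2\delta\sum_{j>i}\chi_j,\qquad 0\le i\le k.$$
For small $\delta$ these functions are plurisubharmonic, \eqref{cap} holds for every cap, and $\psi_0>0$ on $\{\tau>-\delta\}$. Moreover $\{\psi_{i-1}>0\}\subset\{\psi_i>0\}\cup V_i$. Applying Proposition \ref{shear} $k$ times, we push $f$ into $\{\psi_k>0\}=\{\tau>\delta\}$.
\end{proof}

\section{Pushing curves through critical levels}

\begin{proposition}\label{push}
Let $\rho$ be an exhaustion function, $W=\{\rho>a\}$, and let $f$ be admissible. In case (A) assume that $L\rho$ has at least two positive eigenvalues on $W$. In case (B) assume that $\rho$ is strictly plurisubharmonic and $\sup_{W_0}\rho<\min_{b\Sigma}\rho\circ f$. Then $f$ can be pushed into $\{\rho>c\}$ for every $c$.
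\end{proposition}

In case (B) a suitable $W_0$ exists whenever $\max_K\rho\circ f<\min_{b\Sigma}\rho\circ f$.

\begin{proof}
Choose $a'>a$ slightly smaller than $\min_{b\Sigma}\rho\circ f$. Keeping $W$ fixed, replace $\rho$ by a Morse function with distinct critical values which is close to it in the fine $C^2$ topology. We may assume that $\{\rho\ge a'\}$ lies in $W$ and that $\rho\circ f>a'$ on $b\Sigma$. In case (A), $L\rho$ still has two positive eigenvalues on $\{\rho\ge a'\}$. In case (B), $\rho$ is still strictly plurisubharmonic and $\sup_{W_0}\rho<a'$.

Let $s>a'$ be the supremum of the numbers $c$ such that $f$ can be pushed into $\{\rho>c\}$. Suppose that $s$ is finite. By Proposition \ref{noncritical} it is a critical value. Normalize $s=0$, and choose $c_0>0$ such that $-c_0>a'$ and $0$ is the only critical value in $[-c_0,c_0]$.

We use a variant of the function of \cite{Fo,DF}, for which the real Morse lemma suffices. Near the critical point write $\rho=|y|^2-|x|^2$. By the remark after \eqref{levi}, there are at least two variables $y$. Fix a radially nonincreasing cut-off function $\chi(y)$, with small support and equal to $1$ near $0$. Given $\eps,r_1>0$, choose a smooth nonincreasing function $\phi$ on $[0,\infty)$, equal to $1$ on some $[0,r_0]$ and to $0$ on $[r_1,\infty)$, with $|r\phi'(r)|\le\eps$. It exists since $\int_0^{r_1}dr/r=\infty$. Put
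$$m(r)=\int_0^r2u\phi(u)\,du,\qquad \vartheta=m(r_1),\qquad
\tau=\rho+\vartheta-\chi(y)\big(\vartheta-m(|x|)\big).$$
For small $r_1$ the last term has compact support in the chart, and $\vartheta\le r_1^2<c_0$. So $\tau$ is an exhaustion function with $\rho\le\tau\le\rho+\vartheta$.

The Hessian of $m(|x|)$ is at least $-2\eps$, while $\vartheta-m$ and $m'$ are $O(r_1)$. By \eqref{levi}, $L\tau(v)\ge L\rho(v)-C(\eps+r_1)|v|^2$ in the chart. For small $\eps$ and $r_1$, the function $\tau$ thus has the convexity assumed of $\rho$. In the chart, $\partial_y\tau=2y-(\vartheta-m)\nabla\chi$ vanishes only for $y=0$, and there $\tau=m(|x|)-|x|^2\le0$. Outside the chart $\tau=\rho+\vartheta$. It follows that all values in $(0,c_0]$ are good for $\tau$.

Let $E=\{y=0,\ |x|\le r_0\}$. In the part of the chart where $|x|\le r_0$ we have $\tau\ge|y|^2$. Everywhere else $\tau\ge\rho+r_0^2$. Hence
$$\{\rho>-r_0^2\}\setminus E\subset\{\tau>0\}.$$
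Push $f$ into $\{\rho>-r_0^2\}$, and move the boundary off $E$ by Proposition \ref{generic}(i). A $C^1$ small perturbation preserves admissibility. The boundary now lies in $\{\tau>c_1\}$ for some $0<c_1<c_0$. By Proposition \ref{noncritical} we can push it into $\{\tau>c_0\}\subset\{\rho>c_0-\vartheta\}$. This contradicts the definition of $s$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{bordered}}

\begin{proof}[Proof of Theorem \ref{bordered}]
Realize $\Sigma$ as in Section 4 and extend $f$ smoothly. By Lemma \ref{arcs} we may start from a map $f_0$ holomorphic near $\Sigma$. Suppose that $f_k$ is constructed, with $\rho\circ f_k>a+k$ on $b\Sigma$. Choose a compact set $K_k\subset\Int\Sigma$ such that $\rho\circ f_k>a+k$ off $\Int K_k$. We take $K_0$ to contain a given compact set, and the $K_k$ so large that their interiors increase to $\Int\Sigma$. Proposition \ref{push} in case (A) gives $f_{k+1}$, with the same $1$-jets on $S$, such that
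$$\dist(f_{k+1},f_k)<\eps_k\ \text{ on }K_k,\qquad \rho\circ f_{k+1}>a+k\ \text{ off }\Int K_k,$$
and $\rho\circ f_{k+1}>a+k+1$ on $b\Sigma$. If the $\eps_k$ decrease fast enough, the $f_k$ converge on $\Int\Sigma$ to a $J$-holomorphic map $g$ which is close to $f$ on $K_0$ and satisfies $\rho\circ g>a+k-1$ on $K_{k+1}\setminus K_k$. So $g$ is proper.

Under the additional assumption on $S$, we make each $f_k$ an immersion, or an embedding if $n\ge3$, by Proposition \ref{generic}(ii). Choosing $\eps_k,\eps_{k+1},\dots$ small enough preserves this property on $K_{k-1}$ in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that for every $c$ there is a $J$-holomorphic embedding $f$ of a neighborhood of a smoothly bounded closed disc $\ov G$, with the required point and direction at $0$, such that $\rho\circ f>c$ on $bG$. By the Nijenhuis--Woolf theorem \cite{Si} there is a small embedded disc through $p$ in the direction $v$. If $n\ge3$, apply to it Proposition \ref{push} in case (A) with $a<\min\rho$, and then Proposition \ref{generic}(ii).

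Let $n=2$. Choose coordinates $z$ centered at $p$ with $J(0)=J_{st}$. By a lemma of Chirka (see \cite{IR}), $\log|z|+C|z|$ is plurisubharmonic near $0$ for large $C$. Multiply it by a cut-off function equal to $1$ near $p$, and add a small positive multiple of the product to $\rho$. The sum is strictly plurisubharmonic off $p$ and tends to $-\infty$ at $p$. On a small ball, take its regularized maximum with $|z|^2-C'$ for large $C'$. We obtain a strictly plurisubharmonic exhaustion function $\tilde\rho$, equal to $\rho$ off a compact set and to $|z|^2-C'$ near $p$. Shrink the initial disc to lie in this last neighborhood, and let $K_0$ be a sufficiently small closed disc about $0$. Then $\tilde\rho$ is smaller on the image of $K_0$ than on the boundary. Proposition \ref{push} in case (B), applied to $\tilde\rho$ with $a<\min\tilde\rho$, gives $f$.

(i) By Proposition \ref{generic}(iii) we may assume that $d(\rho\circ f)\neq0$ on $f^{-1}(b\Omega_c)$. Let $G_c\Subset G$ be the component of $\{\rho\circ f<c\}$ containing $0$. It is simply connected by the maximum principle. Its boundary is mapped into $b\Omega_c$ and is therefore smooth. The Riemann map $\Phi:\D\to G_c$ with $\Phi(0)=0$ and $\Phi'(0)>0$ extends to a diffeomorphism of the closures, and $f\circ\Phi$ is the required disc.

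(ii) For $n\ge3$ this is a case of Theorem \ref{bordered}. Let $n=2$ and normalize $\rho(p)=0$. We construct embedded discs $f_k:\ov G_k\to M$ and closed topological discs $K_{k-1}\subset G_k$ with $\rho\circ f_k<k$ on $K_{k-1}$ and $\rho\circ f_k>k+1$ on $bG_k$. The first part of the proof gives $f_1$ and $K_0$.

Given $f_k$, choose an interval $[s,s']\subset(k,k+1)$ of regular values of $\rho\circ f_k$. Let $K_k$ be the closure of the component of $\{\rho\circ f_k<s\}$ containing $0$. Restrict $f_k$ to the corresponding component of $\{\rho\circ f_k<s'\}$, which is $K_k$ together with a collar. Then $K_k$ is a closed disc, $K_{k-1}\subset\Int K_k$, and $\rho\circ f_k>k$ off $\Int K_k$. Proposition \ref{push} in case (B), with $K=K_k$ and $a=k$, gives $f_{k+1}$ as close to $f_k$ on $K_k$ as we wish.

As in the proof of Theorem \ref{bordered}, sufficiently close approximations converge to a proper $J$-holomorphic embedding of $\bigcup K_k$, with the same $1$-jet at $0$. This union is a simply connected domain contained in $2\D$. Composing with its normalized Riemann map completes the proof.
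\end{proof}

\end{document}
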